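# Source Broadcast over Erasure Channels with Feedback: Exact Distortion Regions with the Weakest Receiver at Its Shannon Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the broadcast of a uniform source over an erasure channel with feedback, where each receiver must recover a prescribed fraction of the source symbols, no matter which ones. Two receivers can always reach their point-to-point Shannon limits together. For three receivers, only sufficient conditions were known. We prove that the three limits can be incompatible, and we determine exactly when. More generally, we find the whole three-receiver distortion region when the weakest receiver is at its limit, for every latency and every joint law of the erasures. It is cut out of the point-to-point bounds by one additional linear inequality. The converse covers all codes, linear or not. It shows that a code that wastes almost nothing on one receiver obeys the flow constraints of a symbol-by-symbol retransmission protocol. The matching protocol adds at most three source symbols per packet. For any number of receivers, the converse is tight whenever all but the weakest have enough capacity to recover the whole source.

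## I. Introduction

Broadcast services deliver the same content to terminals with very different link qualities, and a terminal with a poor link is often satisfied with part of it. If it were served alone, a receiver could turn every packet that reaches it into one new source symbol, and it could do no better. We call this its *Shannon limit*. A basic question is whether a single transmission can keep several receivers at their limits.

Tan, Mahdaviani and Khisti showed that, with feedback, this is always possible for two receivers [1]. They then considered three receivers, and gave coding schemes and sufficient conditions [2]. To our knowledge, no outer bound beyond the point-to-point one has been available for this model, and it was not known whether that bound can fail. The following example shows where the difficulty lies.

**Example 1.** Symbol $x$ is known only to receiver 2, symbol $y$ only to receiver 1, and symbol $z$ only to receiver 3. The transmitter sends $x+y$, and everyone receives it. Receivers 1 and 2 decode one symbol each, while receiver 3 buffers the sum. Next, $z+x$ is sent and received by all. Receivers 1 and 2 decode $z$. Receiver 3 decodes $x$, and then obtains $y$ from its buffer. Everyone has gained two symbols from two packets. ∎

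The second slot relies on a symbol that only receiver 3 knows. Such symbols are scarce when receiver 3 is weak. Could a better code avoid this shortage, perhaps by mixing many symbols or by using nonlinear functions?

We show that it cannot. Let $p_A$ be the probability that a packet reaches some receiver in $A$, and let $w$ be the number of slots per source symbol. If the weakest receiver, number 3, is at its limit, then the other two can recover fractions $f_1,f_2$ of the source if and only if $f_i\le\min\{1,p_iw\}$ and

$$
\frac{f_1}{p_{13}}+\frac{f_2}{p_{23}}\le w+\frac1{p_{123}} \tag{1}
$$

(Theorem 4). This identifies the latencies at which all three limits can be met, and the channels on which the point-to-point bound is tight for all demands (Corollary 1). The converse (Theorem 1) holds for any number of receivers. It gives an exact region when only the weakest receiver is short of capacity (Theorem 5). We do not determine the region when the weakest receiver operates away from its limit.

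The closest prior work is [1], [2], whose model we adopt. Without feedback, outer bounds for source broadcast are given in [3] for Gaussian sources, and in [4], [5] for binary sources under Hamming distortion. The corner where one receiver is optimal is examined in [3], [5]. Queues indexed by sets of receivers are used for independent messages in [6], [7], and demands for an arbitrary fraction of the packets also appear in [8].

Our protocols build on known devices. Sums that are instantly decodable at all three receivers, and chains of buffered sums, are used in [2]. Crediting a buffered packet at once, and releasing it later by resending a single *root*, is the chain decoding technique of [9]. Counting a packet as delivered before it is decoded is also central to [10]. The converse uses a chain rule over a random order, as in area theorems [11], and the product structure of the Bhattacharyya coefficient along a protocol, as in [12]. All the facts that we need are proved here.

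Sections II and III give the model and the problem. Section IV introduces transmission plans and states the outer bound. Section V describes two protocols, and Section VI derives the distortion regions. Numerical results and conclusions follow in Sections VII and VIII. The longer proofs are in the Appendices.

## II. System Model

### A. Source and channel

The source $X=(X_1,\dots,X_N)$ is uniform on $\mathbb F_q^N$. In slot $t=1,\dots,n$, the transmitter sends a packet $C_t\in\mathbb F_q$ to the receivers $[K]=\{1,\dots,K\}$. The packet reaches those in a random set $R_t$, and is erased at the others.

The sets $R_t$ are i.i.d. copies of a set $R$, and are independent of $X$. The law of $R$ is arbitrary, so erasures may be correlated across receivers. We let

$$p_A=\mathbb P(R\cap A\neq\emptyset).$$

We omit braces in subscripts, so that $p_{iK}=p_{\{i,K\}}$. The receivers are ordered so that $p_1\ge\dots\ge p_K>0$.

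### B. Feedback, encoding and decoding

All terminals learn $R_t$ at the end of slot $t$. The packet $C_t$ is an arbitrary function of $(X,R^{t-1})$. Receiver $i$ observes

$$Y_i=\big(R^n,\ (C_t)_{t:\,i\in R_t}\big).$$

From $Y_i$ it outputs a set $Z_i\subseteq[N]$ and the values $(X_s)_{s\in Z_i}$, which must be correct. The set $Z_i$ may depend on the contents of the packets. The model of [2] has $q=2$ and $K=3$.

## III. Performance Metrics and Problem Formulation

The *latency* of a code is $n/N$. The *erasure distortion* of receiver $i$ is $1-\mathbb E|Z_i|/N$. We work with the recovered fractions, that is, one minus the distortions.

**Definition 1.** The pair $(w,f)$, with $f\in[0,1]^K$, is *achievable* if for every $\delta>0$ and all large $N$ there is a code with $n\le(w+\delta)N$ and $\mathbb E|Z_i|\ge(f_i-\delta)N$ for all $i$. We let $w^*(f)$ be the smallest achievable latency. ∎

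Entropies are in nats, and $\lambda=\ln q$. Since receiver $i$ gets $p_in$ packets on average,

$$
\lambda(N-p_in)\le H(X|Y_i)\le\sum_s H(X_s|Y_i)\le\lambda(N-\mathbb E|Z_i|). \tag{2}
$$

Every achievable pair therefore satisfies

$$
f_i\le\min\{1,p_iw\}\quad\text{for all } i. \tag{3}
$$

Equivalently, $w^*(f)\ge w^+(f):=\max_i f_i/p_i$. Receiver $i$ is *at its Shannon limit* if equality holds in (3).

Our problem is to find all achievable $(f_1,\dots,f_{K-1})$ when

$$
0<w\le1/p_K,\qquad f_K=p_Kw. \tag{4}
$$

## IV. Transmission Plans and Outer Bound

Consider a transmitter that *serves* individual source symbols, by sending them alone or as terms of a sum. A receiver *hears* a symbol if it receives a slot in which that symbol is served. The *type* of a symbol is the set of receivers that have not heard it. Every symbol starts with type $[K]$, and serving it in slot $t$ changes its type from $G$ to $G\setminus R_t$.

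Let $a_G$ be the number of slots, per source symbol, in which type $G\ne\emptyset$ is served. The supply of type $G$, and the amount left at the end, are

$$
I_G=\mathbf 1\{G=[K]\}+\sum_{H\supsetneq G}a_H\,\mathbb P(H\setminus R=G),\qquad r_G=I_G-p_Ga_G .
$$

**Definition 2.** The array $a=(a_G)$ is a *plan* if $a_G\ge0$ and $r_G\ge0$ for all nonempty $G$. A plan is *basic* if $a_G=0$ whenever $K\notin G$. For nonempty $A$, we let

$$m_A=\sum_{G\supseteq A}a_G,\qquad h_A=p_Am_A .$$
∎

The next lemma shows that $h_A$ is the fraction of the symbols heard by some receiver in $A$.

**Lemma 1.** For every real array $a$ and every nonempty $A$,

$$
\sum_{G\supseteq A}r_G=1-h_A. \tag{5}
$$

*Proof.* For $H\supseteq A$, we have $A\subseteq H\setminus R\subsetneq H$ exactly when $R$ meets $H$ and misses $A$. This has probability $p_H-p_A$. Hence $\sum_{G\supseteq A}I_G=1+\sum_{H\supseteq A}a_H(p_H-p_A)$. Now subtract $\sum_{G\supseteq A}p_Ga_G$. ∎

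In particular, every plan has $a_G\le1/p_G$, so the basic plans form a compact convex set.

An arbitrary code has no queues and no types. Nevertheless, if receiver $K$ is at its limit, the code can do no better than a basic plan in which everything that receiver $K$ hears is also given to the others for free.

**Theorem 1.** If $(w,f)$ is achievable and satisfies (4), then there is a basic plan with

$$
m_K=w,\qquad f_i\le h_{iK}\quad\text{for all } i<K. \tag{6}
$$

*Proof.* See Appendix A. ∎

**Remark 1.** It is tempting to say that $X_s$ is served whenever changing it would change the packet, and then to argue that receiver $K$ must recover every symbol it hears. This fails because Definition 1 allows $o(N)$ wasted packets, and a single parity packet depends on the whole source. The proof instead hides a small random part of the source, which absorbs the effect of such packets.

## V. Coding Protocols

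Both protocols split the source into $B$ batches of $\ell$ symbols and keep one queue for each batch and type. Serving a queue means serving its first symbol. If a queue is empty, or its batch does not exist, the corresponding term is omitted.

### A. Three receivers

Let $K=3$. Consider a plan with

$$
r_1=0,\qquad m_3=w,\qquad m_1\le w,\qquad m_2\le w, \tag{7}
$$

and let $e=\max\{a_{12}-a_3,0\}$. There are $B+3$ frames. Each frame consists of the seven phases below, where $\langle G\rangle$ is the first symbol in the queue of type $G$. Durations are multiplied by $\ell$ and rounded down.

| Phase | Packet | Duration |
|---|---|---|
| 1 | $\langle123\rangle$ | $a_{123}$ |
| 2 | $\langle13\rangle+\langle23\rangle$ | $e$ |
| 3 | $\langle12\rangle+\text{root}$ | $e$ |
| 4 | $\langle12\rangle+\langle3\rangle$ | $a_{12}-e$ |
| 5 | $\langle13\rangle\ [+\langle2\rangle]$ | $a_{13}-e$ |
| 6 | $\langle23\rangle\ [+\langle1\rangle]$ | $a_{23}-e$ |
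| 7 | $\langle3\rangle\ [+\langle1\rangle]\ [+\langle2\rangle]$ | $a_3-a_{12}+e$ |

The protocol follows four rules.

- **R1)** In frame $b$, a term of type $G$ comes from batch $b-3+|G|$. The bracketed term $\langle i\rangle$ is included in a fixed set of $a_i\ell+O(1)$ slots.
- **R2)** When receiver 3 gets a phase-2 packet with both terms present, it buffers the packet, and the term $\langle13\rangle$ is declared a *root*.
- **R3)** In frame $b$, phase 3 carries the roots of batch $b-3$ that receivers 1 and 2 have both heard. Each root is repeated until receiver 3 gets it.
- **R4)** In $\lceil\delta N\rceil$ final slots, the remaining roots are sent uncoded, each until receiver 3 gets it.

Phases 2 and 3 correspond to the two slots of Example 1.

**Theorem 2.** For every plan satisfying (7), the pair $(w,(h_1,h_2,h_3))$ is achievable.

*Proof.* See Appendix B. ∎

### B. Any number of receivers

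In the second protocol, receiver $K$ decodes instantly and the others buffer. Fix a basic plan with $m_K=w$. Let $D_b$ be the set of symbols of batch $b$ heard by receiver $K$, with $D_0=\emptyset$.

There are $B+1$ frames of $\lceil(w+\delta)\ell\rceil$ slots each. In frame $b\le B$, the queues of batch $b$ are served one at a time, in order of decreasing $|G|$, for $\lfloor a_G\ell\rfloor$ slots each. No symbol is served in the remaining slots. Every packet of frame $b$ is the served symbol, if there is one, plus a linear combination of the symbols in $D_{b-1}$.

**Theorem 3.** Suppose that a basic plan has $m_K=w$ and $h_{iK}\le p_iw$ for all $i<K$. Then latency $w$ is achievable with $f_K=p_Kw$ and $f_i=h_{iK}$ for $i<K$.

*Proof.* See Appendix B. ∎

## VI. Exact Distortion Regions

### A. Three receivers

The two terms on the left of (1) measure the time needed to deliver $f_1$ and $f_2$ with the help of receiver 3. They can overlap only while a symbol is new to everyone. The last term in (1) is the longest time for which this can happen.

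**Theorem 4.** Let $K=3$ and assume (4). Then $(w,f)$ is achievable if and only if (1) and (3) hold.

*Proof.* For necessity, take the plan of Theorem 1. By inclusion–exclusion,

$$
0\le a_3=m_3-m_{13}-m_{23}+m_{123}\le w-\frac{f_1}{p_{13}}-\frac{f_2}{p_{23}}+\frac1{p_{123}} .
$$

For sufficiency, Appendix C constructs a plan to which Theorem 2 applies. ∎

Define

$$
\Phi(w)=\frac{\min\{1,p_1w\}}{p_{13}}+\frac{\min\{1,p_2w\}}{p_{23}}-w-\frac1{p_{123}} .
$$

**Corollary 1.** Let $K=3$.

(a) If $f\ne0$ and (1) holds at $w=w^+(f)$, then $w^*(f)=w^+(f)$. When $w^+(f)=f_3/p_3$, this condition is also necessary.

(b) We have $w^*(f)=w^+(f)$ for every $f$ if and only if

$$
\frac{p_1}{p_{13}}+\frac{p_2}{p_{23}}\le1+\frac{p_1}{p_{123}}. \tag{8}
$$

(c) If (8) fails, the latencies $w\le1/p_3$ at which the three Shannon limits cannot be met together are exactly those in $(w_-,w_+)$, where

$$
w_-=\frac{1/p_{123}}{p_1/p_{13}+p_2/p_{23}-1},\qquad
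w_+=\min\Big\{\frac1{p_{13}}+\frac1{p_{23}}-\frac1{p_{123}},\ \frac{1/p_{13}-1/p_{123}}{1-p_2/p_{23}}\Big\}.
$$

A fraction with zero denominator is read as $+\infty$.

*Proof.* Part (a) is Theorem 4 at $w=w^+(f)\le1/p_3$, after raising $f_3$ to $p_3w$.

By Theorem 4, all three limits can be met at $w\le1/p_3$ if and only if $\Phi(w)\le0$. The function $\Phi$ is negative at $0$, linear on $[0,1/p_1]$, and nonincreasing afterwards. It is thus positive somewhere if and only if $\Phi(1/p_1)>0$, which is the failure of (8). In that case its zeros are $w_-$ and $w_+$, which gives (c).

If (8) holds, then $\Phi\le0$ everywhere, and (a) applies to every $f\neq 0$. If (8) fails, then (a) gives $w^*(f)>w^+(f)$ for $f_i=p_i/p_1$. This proves (b). ∎

### B. Any number of receivers

Let $\tau_i$ be the first slot received by receiver $i$. By inclusion–exclusion,

$$
w^\circ:=\mathbb E\min\Big\{\tau_K,\ \max_{i<K}\tau_i\Big\}=\sum_{\emptyset\ne T\subseteq[K-1]}\frac{(-1)^{|T|+1}}{p_{T\cup\{K\}}}.
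$$

**Theorem 5.** Let $K\ge2$. Assume (4) and $w\ge1/p_{K-1}$. Then $(w,f)$ is achievable if and only if some basic plan satisfies (6). In particular, all $K$ receivers can be at their Shannon limits if and only if $w\ge w^\circ$.

*Proof.* Every plan has $h_{iK}\le1\le p_iw$ for $i<K$. The first claim thus follows from Theorems 1 and 3.

The limits of the receivers $i<K$ are $f_i=1$. If $h_{iK}=1$ for all $i<K$, then (5) gives $h_A=1$ for every $A\supsetneq\{K\}$. Inclusion–exclusion then gives $a_K=w-w^\circ$, so $w\ge w^\circ$.

Conversely, let $w\ge w^\circ$. For $G\supsetneq\{K\}$, in order of decreasing size, set $a_G=I_G/p_G$, so that $r_G=0$. Set $a_K=w-w^\circ$, and $a_G=0$ for all other $G$. By (5), $h_A=1$ for $A\supsetneq\{K\}$. Hence $m_K=w$ and $r_K=1-p_Kw\ge0$. This is a basic plan satisfying (6). ∎

## VII. Numerical Results

We evaluate the formulas for independent erasures with probabilities $\epsilon_i=1-p_i$. For $\epsilon_1=\epsilon_2=\epsilon\in(0,1)$, condition (8) fails exactly when

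$$
\epsilon_3>\epsilon_3^*=\frac{1}{1-\epsilon+\epsilon^2+(1-\epsilon)\sqrt{1+\epsilon^2}} .
$$

| $\epsilon$ | $\epsilon_3^*$ | $(w_-,w_+)$ at $\epsilon_3=0.9$ |
|---|---|---|
| 0.1 | 0.551 | (1.032, 1.189) |
| 0.3 | 0.658 | (1.186, 1.652) |
| 0.5 | 0.764 | (1.577, 2.346) |
| 0.7 | 0.865 | (2.878, 3.616) |

For instance, take erasure probabilities $(0.5,0.5,0.9)$ and $w=2$. The point-to-point bounds allow the distortions $(0,0,0.8)$. Once receiver 3 is held at $0.8$, the smallest common distortion of the other two is $59/620\approx0.095$.

The conflict grows with the number of receivers. If $\epsilon_i=\epsilon>0$ for all $i<K$, then

$$
w^\circ=\sum_{t\ge0}\epsilon_K^t\big[1-(1-\epsilon^t)^{K-1}\big],
$$

which tends to $1/p_K$ as $K\to\infty$. Hence, at any fixed latency in $[1/(1-\epsilon),\,1/p_K)$, the limits are incompatible for all large $K$.

## VIII. Conclusions

Feedback keeps two receivers at their Shannon limits, but it cannot always do so for three. We have determined the exact three-receiver distortion region when the weakest receiver is at its limit, and with it the channels on which the point-to-point latency bound is always tight. For more receivers, we have done the same at latencies $w\ge1/p_{K-1}$. Two problems remain open: the value of $w^*$ when it exceeds $w^+$, and the region for $K\ge4$ at smaller latencies.

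## Appendix A: Proof of Theorem 1

Fix a code. Until the last step, $f_i$ denotes its actual fraction $\mathbb E|Z_i|/N$. Let $\Delta=p_Kn/N-f_K$, which is nonnegative by (2). We prove the following finite-length statement.

**Lemma 2.** Let $\sigma$ be an integer with $1\le\sigma<N$ and $\sigma\lambda\le p_Kn$. There is a basic plan with

$$
f_K\le h_K\le f_K+\frac{2\lambda\Delta N}{\sigma},\qquad h_{iK}\ge f_i-4\sqrt\iota\quad(i<K),
$$

where

$$
\iota=\frac{\sigma\lambda}{p_K(N-\sigma)}\Big(1+\ln\frac{q\,p_Kn}{\sigma\lambda}\Big).
$$

### A. A measure of uncertainty

For a distribution $\mu$ on $\mathbb F_q$, let

$$
\alpha(\mu)=\frac1{q-1}\sum_{x\ne x'}\sqrt{\mu(x)\mu(x')}=\frac{q\rho(\mu)^2-1}{q-1},\qquad
\rho(\mu)=\sum_x\sqrt{\mu(x)/q}.
$$

The sum is over ordered pairs. The function $\alpha$ is concave, takes values in $[0,1]$, and vanishes at point masses.

Jensen's inequality gives $-2\ln\sum_x\sqrt{\mu(x)\mu'(x)}\le D(\mu'\|\mu)$. Consequently $1-\rho(\mu)^2\le\lambda-H(\mu)$, and

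$$|\rho(\mu)-\rho(\mu')|\le\|\sqrt\mu-\sqrt{\mu'}\|_2\le\sqrt{D(\mu'\|\mu)}.$$

Since $q/(q-1)\le2$ and $\rho\le1$, we obtain

$$
1-\alpha(\mu)\le2(\lambda-H(\mu)),\qquad|\alpha(\mu)-\alpha(\mu')|\le4\sqrt{D(\mu'\|\mu)}. \tag{9}
$$

We write $\alpha(X_s|V)$ for the expectation of $\alpha$ at the posterior of $X_s$ given $V$. By concavity, it cannot increase when more is revealed.

### B. Resampling the packets missed by receiver $K$

Fix $S\subset[N]$ with $|S|=\sigma$, and let $U=(X_s)_{s\notin S}$. Let $\Omega_t$ consist of $R^t$ and the packets received by $K$ up to slot $t$. Thus $\Omega_n=Y_K$. Define

$$W_t(c\,|\,u,\omega)=\mathbb P(C_t=c\mid U=u,\ \Omega_{t-1}=\omega).$$

If the conditioning event has probability zero, choose any distribution.

If $K\in R_t$, let $\tilde C_t=C_t$. Otherwise, draw $\tilde C_t$ from $W_t(\cdot|U,\Omega_{t-1})$ with fresh randomness. For nonempty $A$, let

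$$\tilde Y_A=\big(R^n,\ (\tilde C_t)_{t:\,R_t\cap A\ne\emptyset}\big).$$

Note that $\tilde Y_K=Y_K$. Since $R_t$ is independent of $(X,R^{t-1})$, for every $A\ni K$ we have

$$
\mathbb P(\tilde y_A\mid u)=\prod_{t}\mathbb P(R_t)\prod_{t:\,R_t\cap A\ne\emptyset}W_t(\tilde c_t\mid u,\omega_{t-1}). \tag{10}
$$

Here $\omega_{t-1}$ is determined by $\tilde y_A$.

Resampling changes few packets. Let $E_t=C_t-\tilde C_t$ and $E=(E_t)_{t\le n}$. Two independent samples from $\mu$ differ with probability $1-\sum_c\mu(c)^2\le H(\mu)$. Hence

$$\mathbb P(E_t\ne0)\le H(C_t|U,\Omega_{t-1}).$$

By the chain rule,

$$
p_K\sum_tH(C_t|U,\Omega_{t-1})=H(Y_K|U,R^n)\le H(X|U)=\sigma\lambda .
$$

The function $\psi(z)=z(1+\ln(q/z))$ is concave and increasing on $[0,1]$, and $H(E_t)\le\psi(\mathbb P(E_t\ne0))$. Therefore

$$
H(E)\le n\,\psi\Big(\frac{\sigma\lambda}{p_Kn}\Big)=(N-\sigma)\,\iota. \tag{11}
$$

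### C. Extracting a plan

Fix $s\notin S$, and two values $u,u'$ of $U$ that differ exactly in coordinate $s$. Define

$$
\beta_t(\omega_{t-1})=\sum_c\sqrt{W_t(c|u,\omega_{t-1})W_t(c|u',\omega_{t-1})}\in[0,1],\qquad
Q_t(\omega_t)=\sqrt{\mathbb P(\omega_t|u)\,\mathbb P(\omega_t|u')}.
$$

Given $\omega_t$, mark each slot $v\le t$ with $K\notin R_v$, independently, with probability $1-\beta_v$. Let $\theta_t(G|\omega_t)$ be the probability that $G$ is the set of receivers that received no marked slot. This set always contains $K$. For $A\ni K$,

$$
\pi_t(A|\omega_t):=\sum_{G\supseteq A}\theta_t(G|\omega_t)=\prod_{v\le t:\ K\notin R_v,\ R_v\cap A\ne\emptyset}\beta_v .
$$

Let $b_A(t)=\sum_{\omega_t}Q_t(\omega_t)\pi_t(A|\omega_t)$, so that $b_A(0)=1$. By (10),

$$
b_A(n)=\sum_{\tilde y_A}\sqrt{\mathbb P(\tilde y_A|u)\,\mathbb P(\tilde y_A|u')}. \tag{12}
$$

Now sum $Q_t\pi_t$ over the one-slot extensions of $\omega_{t-1}$. There are three cases:

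- $K\in R_t$, with probability $p_K$. Summing over the packet gives a factor $\beta_t$.
- $K\notin R_t$ and $R_t$ meets $A$, with probability $p_A-p_K$. Then $\pi_t$ gains a factor $\beta_t$.
- $R_t$ misses $A$, with probability $1-p_A$. The factor is $1$.

It follows that

$$
b_A(t-1)-b_A(t)=p_A\sum_{\omega_{t-1}}Q_{t-1}\,(1-\beta_t)\,\pi_{t-1}(A|\omega_{t-1}). \tag{13}
$$

Define

$$
a_G=\sum_{t=1}^n\sum_{\omega_{t-1}}Q_{t-1}(1-\beta_t)\,\theta_{t-1}(G|\omega_{t-1})\ge0 .
$$

This vanishes when $K\notin G$. Summing (13) over $t$ gives $h_A=1-b_A(n)$ for every $A\ni K$. By (5),

$$
\sum_{G\supseteq A}r_G=b_A(n)=\sum_{G\supseteq A}\sum_{\omega_n}Q_n\,\theta_n(G|\omega_n)\qquad(A\ni K).
$$

Möbius inversion yields $r_G=\sum_{\omega_n}Q_n\theta_n(G|\omega_n)\ge0$ for $G\ni K$. For $G\not\ni K$, we have $r_G=I_G\ge0$. Thus $a$ is a basic plan.

Finally, average this plan over uniform choices of $S$, of $s\notin S$, and of the ordered pair $(u,u')$. The average is again a basic plan. Let $U_{-s}$ be $U$ without coordinate $s$. Since $X_s$ is uniform and independent of $U_{-s}$, (12) gives

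$$
h_A=1-\mathbb E_{S,s}\ \alpha\big(X_s\mid\tilde Y_A,U_{-s}\big)\qquad(A\ni K). \tag{14}
$$

Note that $s$ is uniform on $[N]$.

### D. Receiver $K$

Let $H_j$ be the average entropy of a uniformly chosen source symbol, given $Y_K$ and all but $j-1$ uniformly chosen symbols among the others. Then $H_1\le\dots\le H_N\le\lambda(1-f_K)$. The chain rule over a uniformly random order, together with (2), gives

$$\sum_{j=1}^NH_j=H(X|Y_K)\ge\lambda N(1-f_K-\Delta).$$

Bound the first $\sigma+1$ terms by $H_{\sigma+1}$, and the others by $\lambda(1-f_K)$. We obtain

$$
H_{\sigma+1}\ge\lambda(1-f_K)-\lambda\Delta N/\sigma. \tag{15}
$$

Let $\mu$ be the posterior of $X_s$ given $(Y_K,U_{-s})$, with $S$ and $s$ random as above. Then $\mathbb EH(\mu)=H_{\sigma+1}$. On the event $\{s\in Z_K\}$, which has probability $f_K$, $\mu$ is a point mass. Hence (14) gives $h_K\ge f_K$. Moreover, by (9) and (15),

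$$
h_K\le f_K+2\,\mathbb E\big[(\lambda-H(\mu))\mathbf 1\{s\notin Z_K\}\big]
=f_K+2\big[\lambda(1-f_K)-H_{\sigma+1}\big]\le f_K+\frac{2\lambda\Delta N}{\sigma}.
$$

### E. The other receivers

Fix $i<K$ and $S$. For $s\notin S$, let $V_s=(\tilde Y_i,\ (X_j)_{j\notin S,\,j<s})$. By the chain rule and (11),

$$
\sum_{s\notin S}I(X_s;E\mid V_s)=I(U;E\mid\tilde Y_i)\le(N-\sigma)\,\iota. \tag{16}
$$

The pair $(V_s,E)$ determines $Y_i$, so $\alpha(X_s|V_s,E)\le\mathbb P(s\notin Z_i)$. The expected divergence of the posterior given $(V_s,E)$ from the posterior given $V_s$ is $I(X_s;E|V_s)$. Also, $V_s$ is a function of $(\tilde Y_{iK},U_{-s})$. Concavity and (9) therefore give

$$
\alpha(X_s\mid\tilde Y_{iK},U_{-s})\le\alpha(X_s|V_s)\le\mathbb P(s\notin Z_i)+4\sqrt{I(X_s;E|V_s)} .
$$

Average over $s$ and $S$, and use (14), (16) and Jensen's inequality. This yields $h_{iK}\ge f_i-4\sqrt\iota$, and proves Lemma 2.

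### F. Passing to the limit

Let $(w,f)$ be achievable and satisfy (4). Take a sequence of codes with $N\to\infty$ and $\delta\to0$. By (2), $n/N\to w$ and $\Delta\to0$.

Fix $0<\eta<\min\{1,p_Kw/\lambda\}$, and apply Lemma 2 with $\sigma=\lfloor\eta N\rfloor$. By compactness, there is a basic plan with $h_K=p_Kw$ and

$$
h_{iK}\ge f_i-4\sqrt{\frac{\eta\lambda}{p_K(1-\eta)}\Big(1+\ln\frac{q\,p_Kw}{\eta\lambda}\Big)}\qquad(i<K).
$$

Let $\eta\to0$ and use compactness once more. The limiting plan satisfies (6). ∎

## Appendix B: Proofs of Theorems 2 and 3

We fix $B$ and $\delta$, and let $\ell\to\infty$. The fewer than $B$ source symbols that do not fill a batch are discarded. All $o(\ell)$ terms are in probability. The receivers know the erasure pattern and output only symbols that they have determined, so they never err.

**Lemma 3.** Fix a plan and a batch. Suppose that the queue of type $G$ is served in a fixed set of $a_G\ell+O(1)$ slots, which come after all the slots of the types $H\supsetneq G$. Then this queue is empty in only $o(\ell)$ of its slots, and $r_G\ell+o(\ell)$ symbols end with type $G$. Hence $h_A\ell+o(\ell)$ symbols are heard by some receiver in $A$.

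*Proof.* We use induction on decreasing $|G|$. By the induction hypothesis and the law of large numbers, the queue of type $G$ starts with $I_G\ell+o(\ell)$ symbols.

Among its first $j$ slots, $p_Gj+o(\ell)$ reach a receiver in $G$, uniformly in $j$. Each such slot removes one symbol while the queue is nonempty. Since $I_G\ge p_Ga_G$, the queue cannot empty before $a_G\ell-o(\ell)$ of its slots have passed. Thus $(I_G-p_Ga_G)\ell+o(\ell)$ symbols remain. The last claim follows from (5). ∎

### A. Proof of Theorem 2

*The schedule is feasible.* The durations of phases 1–4 and 7 are nonnegative by the definition of $e$. Phases 6 and 7 together last

$$a_{23}+a_3-a_{12}=a_1+m_3-m_1\ge a_1 .$$

This leaves room for the term $\langle1\rangle$. It also shows that phase 6 has nonnegative duration: this is clear if $e=0$, and phase 7 is empty if $e>0$. The same argument, with $m_2\le m_3$, applies to phase 5 and the term $\langle2\rangle$.

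The seven durations sum to $a_{123}+a_{13}+a_{23}+a_3=w$. Each type $G$ is served in $a_G\ell+O(1)$ slots per frame. By **R1**, Lemma 3 applies to every batch.

*Receivers 1 and 2.* Every packet of phases 1–7 has at most one term that receiver 1 has not yet heard. By induction on time, receiver 1 decodes each symbol when it first hears it. The same holds for receiver 2. They recover $h_1N+o(N)$ and $h_2N+o(N)$ symbols.

*The roots are delivered.* Each batch creates $p_3e\ell+o(\ell)$ roots. A newly declared root has type $\{1\}$ or $\emptyset$. Since $r_1=0$, all but $o(\ell)$ of these roots have type $\emptyset$ after the next frame. They are then eligible under **R3**.

Receiver 3 gets $p_3e\ell+o(\ell)$ phase-3 packets per frame, so only $o(\ell)$ roots are left for **R4**. With probability tending to one, these are all delivered as well.

A symbol has type $\{1,2\}$ only if receiver 3 got it uncoded in phase 1. Receiver 3 can therefore cancel the term $\langle12\rangle$ from every phase-3 packet. It thus learns all the roots.

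*Receiver 3.* Knowing the roots, receiver 3 goes through its packets in chronological order. Each packet has at most one term that is neither a root nor a symbol heard earlier. By induction, it decodes everything it has heard, namely $h_3N+o(N)$ symbols.

The latency is at most $(1+3/B)w+\delta+o(1)$. Since $B$ and $\delta$ are arbitrary, the theorem follows. ∎

### B. Proof of Theorem 3

For each slot, choose a coefficient vector uniformly in $\mathbb F_q^\ell$, independently of everything else. In frame $b$, use its coordinates indexed by $D_{b-1}$. The queues depend only on the erasures, and Lemma 3 applies to every batch.

Receiver $K$ knows $D_{b-1}$ and cancels the linear combination. It thus decodes $D_b$, which has $h_K\ell+o(\ell)=p_Kw\ell+o(\ell)$ symbols.

Let $i<K$, and suppose that receiver $i$ has decoded the symbols of batch $b-1$ that it heard. It then lacks

$$L=(h_{iK}-h_i)\ell+o(\ell)$$

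symbols of $D_{b-1}$. In frame $b$ it receives $p_i(w+\delta)\ell+o(\ell)$ packets. At most $h_i\ell+o(\ell)$ of them serve a symbol that it hears for the first time.

Every other received packet gives a linear equation in the symbols of $D_{b-1}$. If it serves a symbol, the equation is obtained by subtracting the first received packet that served the same symbol. Given the erasures, the coefficient vectors of these equations are independent and uniform. Since $h_{iK}\le p_iw$, their number $M$ satisfies

$$M\ge L+p_i\delta\ell-o(\ell).$$

A uniform $M\times L$ matrix fails to have rank $L$ with probability at most $q^{L-M}$. Hence, with probability tending to one, receiver $i$ decodes $D_{b-1}$. It then cancels the linear combinations and decodes the symbols that it heard in frame $b$.

The induction starts from $D_0=\emptyset$, and frame $B+1$ delivers $D_B$. Receiver $i$ recovers $h_{iK}N+o(N)$ symbols in total. By averaging, some fixed choice of coefficients attains these fractions for all receivers, up to $o(1)$. The latency is $(1+1/B)(w+\delta)+o(1)$, and the theorem follows. ∎

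## Appendix C: The Plan for Theorem 4

Assume (1), (3) and (4). Increase $f_1$ and $f_2$ until either (1) is an equality or both satisfy (3) with equality. Define

$$
\kappa_0=p_{123}\Big(\frac{f_1}{p_{13}}+\frac{f_2}{p_{23}}-w\Big),\qquad
\kappa=\max\{\kappa_0,f_1,f_2\}\le1,\qquad
g=\max\Big\{f_2,\frac{\kappa p_{23}}{p_{123}}\Big\}\le\kappa .
$$

By Möbius inversion, there is a unique real array $a$ with

$$
h_{123}=h_{12}=\kappa,\qquad h_{13}=h_1=f_1,\qquad h_{23}=g,\qquad h_2=f_2,\qquad h_3=p_3w .
$$

It satisfies $m_3=w$ and $m_i=f_i/p_i\le w$ for $i=1,2$. From (5),

$$
\begin{aligned}
&r_{123}=1-\kappa, && r_{12}=0, && r_{13}=\kappa-f_1, && r_{23}=\kappa-g,\\
&r_1=0, && r_2=g-f_2, && r_3=f_1+g-\kappa-p_3w .
\end{aligned}
$$

All of these are nonnegative, except possibly $r_3$. Next,

$$
a_{123}=\frac\kappa{p_{123}},\qquad
a_{12}=\frac\kappa{p_{12}}-\frac\kappa{p_{123}},\qquad
a_{23}=\frac g{p_{23}}-\frac\kappa{p_{123}}
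$$

are nonnegative, and

$$
a_{13}=\frac{f_1}{p_{13}}-\frac\kappa{p_{123}},\qquad
a_3=w-\frac{f_1}{p_{13}}-\frac g{p_{23}}+\frac\kappa{p_{123}} .
$$

Once $a_{13}\ge0$ is known, the supplies $I_i=r_i+p_ia_i$ of the singleton types are nonnegative. In that case $r_i=0$ implies $a_i\ge0$, and $a_i=0$ implies $r_i\ge0$. In particular, $a_1\ge0$. It remains to check $a_{13}$, $a_2$, $a_3$ and $r_3$.

*Case 1: $\kappa=\kappa_0$.* Since $f_1\le p_{13}w$, we have $\kappa/p_{123}\le f_2/p_{23}$, and so $g=f_2$. Then

$$a_{13}=w-f_2/p_{23}\ge0,\qquad r_2=0,\qquad a_3=0.$$

Hence $a_2\ge0$ and $r_3\ge0$.

*Case 2: $\kappa>\kappa_0$.* Here $\kappa_0<1$, so (1) is strict, and $f_i=\min\{1,p_iw\}$ for $i=1,2$. Thus $\kappa=f_1$, which gives $a_{13}\ge0$ and

$$r_3=g-p_3w\ge f_2-p_3w\ge0.$$

If $g=f_2$, then $r_2=0$, so $a_2\ge0$. Also $a_3=(\kappa-\kappa_0)/p_{123}>0$.

If $g>f_2$, then $a_{23}=0$ and $f_2<1$, so that $f_2=p_2w$. Since $\kappa\le p_1w$,

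$$a_2=w-\kappa/p_{12}\ge0,\qquad a_3=w-\kappa/p_{13}\ge0 .$$

In all cases, $a$ is a plan satisfying (7) with $h_i=f_i$ for $i=1,2,3$. Theorem 2 completes the proof. ∎
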